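# SUPPORTS OF RATIONAL SERIES AND THE FIELD OF COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

*Abstract*: There is a language which is the support of a rational series with real coefficients but of no rational series with rational coefficients. It is not even a Boolean combination of stochastic languages with algebraic transition probabilities. More generally, we determine all pairs of fields $K$, $L$ such that every support over $K$ is a support over $L$.

## 1. Introduction

Let $A$ be a finite alphabet and $K$ a field. A series $f:A^*\to K$ in noncommuting variables is *rational* if

$$f(w)=\lambda\,\mu(w)\,\nu$$

for a monoid morphism $\mu:A^*\to M_n(K)$, a row vector $\lambda$ and a column vector $\nu$. The words $w$ with $f(w)\neq 0$ form the *support* of $f$. Write $\mathcal S(K)$ for the class of all languages obtained in this way.

How does $\mathcal S(K)$ depend on $K$? The basic instance is the question whether $\mathcal S(\mathbb R)=\mathcal S(\mathbb Q)$. It goes back to Salomaa and Soittola [SS], see also [BR], and we know of no earlier answer.

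The usual tools do not distinguish the two classes. Over one letter, both consist of the regular languages, by the Skolem–Mahler–Lech theorem [Le]. The cancellation property of Restivo and Reutenauer [RR] holds over every field. Counting shows that real parameters give more stochastic languages than rational ones [Ra], but it fails for supports. Indeed, a support depends only on the algebraic relations among the entries of $\lambda,\mu,\nu$, so that $\mathcal S(\mathbb R)$ is countable.

We show that the two classes differ, and we settle the corresponding question for arbitrary fields. The algebraic extensions of finite fields all yield the regular languages. For any other field $K$, the inclusion $\mathcal S(K)\subseteq\mathcal S(L)$ holds precisely when $L$ has the same characteristic as $K$ and at least the same transcendence degree, all infinite degrees being identified. In particular,

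$$\mathcal S(\mathbb Q)\subsetneq \mathcal S(\mathbb Q(t_1))\subsetneq \mathcal S(\mathbb Q(t_1,t_2))\subsetneq\cdots\subsetneq \mathcal S(\mathbb R)=\mathcal S(\mathbb C).$$

Over real fields one may test inequalities as well as equations, as probabilistic automata do. We prove that this cannot compensate for a missing transcendental.

The separating languages come from groups. A finitely generated group has a regular word problem exactly when it is finite [An], and a context-free one exactly when it is virtually free [MS, Du]. Our main tool is a statement of the same kind: the words representing non-trivial elements form a support over $K$ exactly when the group is linear over $K$. The easy direction is familiar from work on the complexity of word problems and on quantum automata [LZ, BP, Re]. We need the converse. There the matrices $\mu(a)$ may be singular, and they need not satisfy any relation of the group.

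Several ingredients are classical. Zariski closures of matrix groups were applied to automata by Derksen, Jeandel and Koiran [DJK]. Our treatment of inequalities adapts the limits of minimal rank which Goldsheid and Margulis used for products of random matrices [GM]. The restrictions on linear representations of wreath products belong to the theory presented in [We, chap. 10]; we prove what is needed.

*Example.* Let us indicate the method in the simplest situation. Suppose that a series $f$ over $\mathbb Q$ vanishes exactly on the words which are trivial in $G=\mathbb Z\wr\mathbb Z$. Suppose also that $\mu$ sends formally inverse letters to inverse matrices. The matrices of the trivial words then form a normal subgroup $N$ of $\Gamma=\mu(A^*)$. This subgroup is cut out by the linear equation $\lambda X\nu=0$, so it is Zariski closed in $\Gamma$. It follows that $G=\Gamma/N$ is linear over a number field.

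Now the base group $\mathbb Z[t,t^{-1}]$ of $G$ contains a non-zero ideal which must act by unipotent matrices. Conjugation by $t$ is a linear operator with algebraic eigenvalues. Hence a non-zero integer polynomial in $t$ annihilates that ideal, which is absurd. Over $\mathbb R$ there is no obstruction, since $t$ can be sent to a transcendental number.

Our results concern rational series only. We do not decide whether the supports of *algebraic* series over $\mathbb R$ and over $\mathbb Q$ coincide.

*Organization of the paper.* Sections 2 and 3 collect facts on series and on algebraic groups. The results on word problems are stated in section 4, those on fields in section 5. The proofs occupy sections 6 to 10. The last section writes down a separating language.

## 2. Rational series and their supports

For a field $K$, let $d(K)\in\mathbb N\cup\{\infty\}$ be its transcendence degree over the prime field. The members of $\mathcal S(K)$ are called *$K$-supports*.

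A language is *$K$-constructible* if it equals $\mu^{-1}(S)$, where $\mu:A^*\to M_n(K)$ is a morphism and $S$ is given by a finite Boolean combination of polynomial equations over $K$.

For $K\subseteq\mathbb R$, a language is *$K$-semialgebraic* if it equals $\mu^{-1}(S)$, where $\mu$ is as before and $S$ is given by a finite Boolean combination of polynomial inequalities. These polynomials may have arbitrary real coefficients.

Block diagonal matrices show that both classes are closed under Boolean operations. Both contain the $K$-supports. The second also contains the language of every probabilistic automaton with transition probabilities in $K$, for every real cutpoint.

**Lemma 2.1.** (a) *A polynomial over $K$ in rational series over $K$, evaluated word by word, is a rational series over $K$.*

(b) *Finite unions of $K$-supports are $K$-supports.*

(c) *If $K'$ is a finite extension of $K$, then $\mathcal S(K')=\mathcal S(K)$.*

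(d) *Regular languages are supports over every field. Supports over finite fields are regular.*

*Proof.* For (a), take direct sums and tensor products of the morphisms $\mu$.

For (b), note that two series $f,g$ are defined over a finitely generated subfield $K_0$. As $K_0$ is not algebraically closed, there is a binary form $F$ over $K_0$ whose only zero in $K_0^2$ is the origin. The support of $F(f,g)$ is the union of the two supports.

For (c), let $f$ be rational over $K'$. By restriction of scalars, its coordinates in a $K$-basis of $K'$ are rational over $K$. The norm of $f(w)$ is a polynomial in these coordinates, and it vanishes exactly when $f(w)=0$. Now apply (a).

For (d), a deterministic automaton gives a rational series with values $0$ and $1$. Conversely, the monoid $\mu(A^*)$ is finite when the field is. ∎

## 3. Semigroups in algebraic groups

Let $k$ be algebraically closed, and equip $\mathrm{GL}_r(k)$ with the Zariski topology. We use the following standard facts, see [Hu].

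(i) A constructible set contains a dense open subset of its closure.

(ii) The identity component of a closed subgroup is irreducible. It is open, closed and of finite index in that subgroup.

(iii) The normalizer of a closed subgroup is closed.

(iv) (Chevalley) If $\mathcal H$ is a closed normal subgroup of a closed subgroup $\mathcal G$, there is a homomorphism $\mathcal G\to\mathrm{GL}_m(k)$ with kernel $\mathcal H$, for some $m$.

**Lemma 3.1.** *The closure of a non-empty subsemigroup of $\mathrm{GL}_r(k)$ is a group. If $\mathcal H$ is a closed subgroup and $x\mathcal Hx^{-1}\subseteq\mathcal H$, then $x$ normalizes $\mathcal H$.*

*Proof.* The closure $X$ is a semigroup. For $x\in X$ the descending chain of closed sets $x^jX$ is stationary, so $xX=X$. This gives $1\in X$ and $x^{-1}\in X$. The second assertion follows in the same way from the chain $x^j\mathcal Hx^{-j}$. ∎

## 4. Word problems of linear groups

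Let $G$ be a finitely generated group and $\pi:A^*\to G$ a surjective monoid morphism. The *word problem* of $G$ is the language $\pi^{-1}(1)$. Its complement is the *co-word problem*. We call $G$ *linear over $K$* if it embeds into $\mathrm{GL}_m(K)$ for some $m$.

**Theorem 4.1.** *For any field $K$ the following are equivalent.*

(a) *$G$ is linear over $K$.*

(b) *The co-word problem of $G$ is a $K$-support.*

(c) *The word problem of $G$ is $K$-constructible.*

For torsion-free groups, inequalities give nothing more.

**Theorem 4.2.** *Let $K\subseteq\mathbb R$, and assume that the word problem of $G$ is $K$-semialgebraic. Then $G$ has a normal torsion subgroup $G_0$ such that $G/G_0$ is linear over $K$. In particular, if $G$ is torsion-free, it is linear over $K$.*

## 5. Comparison of fields

Our main results are as follows.

**Theorem 5.1.** *For any fields $K$ and $L$ the following are equivalent.*

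(a) *Every $K$-support is an $L$-support.*

(b) *Every $K$-support is a finite Boolean combination of $L$-supports.*

(c) *Either $K$ is algebraic over a finite field, or $K$ and $L$ have the same characteristic and $d(K)\le d(L)$.*

*In particular, $\mathcal S(\mathbb R)\neq\mathcal S(\mathbb Q)$.*

**Theorem 5.2.** *Let $K$ and $L$ be subfields of $\mathbb R$ with $d(K)>d(L)$. Then some $K$-support is not $L$-semialgebraic. One may take the co-word problem of $\mathbb Z\wr\mathbb Z^d$ with $d=d(L)+1$.*

Section 6 contains the part of the argument which is common to Theorems 4.1 and 4.2. It produces a linear quotient $G/G_0$. Sections 7 and 8 show that $G_0$ is trivial, respectively torsion. The two theorems above then follow by applying this to the groups of section 9.

## 6. Construction of a linear quotient

Assume that $\pi^{-1}(1)=\mu^{-1}(S)$, where $\mu:A^*\to M_n(K)$ is a morphism and $S$ is constructible, respectively semialgebraic. We may suppose that $G\neq 1$. We first pass to invertible matrices.

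**Lemma 6.1.** *There are a semigroup $\Gamma\subseteq\mathrm{GL}_r(K)$, a surjective semigroup morphism $\varphi:\Gamma\to G$ and a constructible, respectively semialgebraic, set $S'$ of $r\times r$ matrices such that*

$$\varphi^{-1}(1)=\Gamma\cap S'.$$

*Proof.* Choose a word $e$ for which $\mu(e)$ has the least possible rank $r$. Prolonging $e$ does not increase the rank, so we may assume $\pi(e)=1$. We have $r>0$. Otherwise $\mu(ew)=\mu(e)\in S$ for all $w$, and $G$ would be trivial.

Let $V\subseteq K^n$ be the image of $\mu(e)$, and fix a basis of $V$. For $u\in eA^*$ the matrix $\mu(u)$ maps $K^n$ into $V$. Since $\mu(ue)$ has rank $r$, the restriction $\mu'(u)$ of $\mu(u)$ to $V$ is invertible. Put $\Gamma=\mu'(eA^*)$.

The matrix $\mu(ue)=\mu'(u)\circ\mu(e)$ depends linearly on $\mu'(u)$. Let $S'$ be the preimage of $S$ under this linear map. As $\pi(ue)=\pi(u)$, we obtain

$$\pi(u)=1\iff\mu'(u)\in S'\qquad\text{for } u\in eA^*.$$

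Clearly $\pi(eA^*)=G$. Suppose that $\mu'(u_1)=\mu'(u_2)$, and choose $v\in eA^*$ with $\pi(u_1v)=1$. The displayed equivalence gives $\pi(u_2v)=1$, hence $\pi(u_1)=\pi(u_2)$. So $\varphi(\mu'(u))=\pi(u)$ defines the required morphism. ∎

Set $N=\varphi^{-1}(1)$. Let $\mathcal H\subseteq\mathcal G$ be the Zariski closures of $N\subseteq\Gamma$ in $\mathrm{GL}_r(\overline K)$. They are groups by Lemma 3.1.

**Lemma 6.2.** *The set $G_0=\varphi(\Gamma\cap\mathcal H)$ is a normal subgroup of $G$, and $G/G_0$ is linear over $K$.*

*Proof.* Given $\gamma\in\Gamma$, choose $\gamma'\in\Gamma$ with $\varphi(\gamma')=\varphi(\gamma)^{-1}$. Then $\gamma N\gamma'\subseteq N$, and so $\gamma\mathcal H\gamma'\subseteq\mathcal H$. Since $\gamma\gamma'\in\mathcal H$, we get

$$\gamma\mathcal H\gamma^{-1}=\gamma\mathcal H\gamma'(\gamma\gamma')^{-1}\subseteq\mathcal H.$$

By Lemma 3.1 and (iii), $\mathcal H$ is normal in $\mathcal G$.

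If $\varphi(\gamma_1)=\varphi(\gamma)$, then $\gamma_1\gamma'$ and $\gamma\gamma'$ both lie in $\mathcal H$. Thus $\varphi(\gamma)\mapsto\gamma\mathcal H$ is a well defined homomorphism $G\to\mathcal G/\mathcal H$. Its kernel is $G_0$.

By (iv), $G/G_0$ embeds into some $\mathrm{GL}_m(\overline K)$. Being finitely generated, it lands in $\mathrm{GL}_m(K')$ for a finite extension $K'$ of $K$. Restriction of scalars makes it linear over $K$. ∎

## 7. Proof of Theorem 4.1

Assume (a), and let $\mu$ be the composition of $\pi$ with an embedding of $G$ into $\mathrm{GL}_m(K)$. The co-word problem is the union of the supports of the $m^2$ entries of $\mu(w)-1$. So (b) follows from Lemma 2.1. It is clear that (b) implies (c).

Assume (c). By Lemma 6.2 it suffices to show that $G_0=1$. Consider $S'$ as a constructible set over $\overline K$. The set $S'\cap\mathcal H$ contains $N$, so it is dense in $\mathcal H$. By (i) it contains a non-empty open subset of $\mathcal H$.

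Let $\gamma\in\Gamma\cap\mathcal H$. The translate $\gamma N$ is also dense in $\mathcal H$, so $\gamma x\in S'$ for some $x\in N$. Lemma 6.1 now gives $\varphi(\gamma)=\varphi(\gamma x)=1$. ∎

## 8. Proof of Theorem 4.2

The preceding argument does not apply here, because a semialgebraic set and its complement may both be Zariski dense. We shall use recurrence in a compact group instead.

Let $\gamma\in\Gamma\cap\mathcal H$. By Lemma 6.2 it suffices to prove that $g=\varphi(\gamma)$ has finite order. We are free to replace $\gamma$ by a positive power. The proof goes in six steps.

**(a)** We first pass to an irreducible group. Let $\mathcal H_{\mathbb C}$ be the Zariski closure of $N$ in $\mathrm{GL}_r(\mathbb C)$. A complex polynomial vanishing on $N$ is a linear combination of polynomials over $K$ vanishing on $N$, as one sees by expanding its coefficients in a $K$-basis of $\mathbb C$. Hence $\gamma\in\mathcal H_{\mathbb C}$.

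Let $H$ be the group of real matrices in the identity component of $\mathcal H_{\mathbb C}$, and put $N^\circ=N\cap H$. By (ii) we may assume $\gamma\in H$. Moreover $N^\circ$ and $\gamma N^\circ$ are both dense in this irreducible component. This yields:

$(*)$ *Finitely many polynomials, none of which vanishes identically on $H$, are simultaneously non-zero at some point of $N^\circ$, and also at some point of $\gamma N^\circ$.*

Whether an element of $H$ lies in $S'$ is determined by the signs of finitely many real polynomials $F_1,\dots,F_s$. We discard those which vanish identically on $H$. Adding the constant $1$ if necessary, we may assume $s\geq1$.

**(b)** The group $H$ acts on functions $F:H\to\mathbb R$ by $(hF)(x)=F(xh)$. Let $W_i$ be the span of the orbit of $F_i$. It is a finite-dimensional space of polynomial functions, and the matrix of $h$ on $W_i$ depends polynomially on $h$.

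Let $X$ be the product of the spheres $(W_i\setminus\{0\})/\mathbb R_{>0}$. This is a compact space on which $H$ acts continuously. We write its points as tuples of representatives. By Zorn's lemma, the closure of the orbit $N^\circ\cdot(F_1,\dots,F_s)$ contains a minimal non-empty closed subset $\Omega$ with $N^\circ\Omega\subseteq\Omega$.

Let $E_i\subseteq W_i$ be the span of the $i$-th components of the points of $\Omega$. It is stable under $N^\circ$, hence under $H$ by $(*)$. By minimality, $N^\circ\xi$ is dense in $\Omega$ for each $\xi\in\Omega$. Therefore $N^\circ\xi_i$ spans $E_i$.

Call a tuple $T=(T_i)\in\prod_i\mathrm{End}(E_i)$ *full* if all $T_i$ are non-zero. The spanning property and $(*)$ give:

$(**)$ *If $T$ is full and $\xi\in\Omega$, there is an $x\in N^\circ$ with $T_i\,x\,\xi_i\neq0$ for all $i$.*

**(c)** For $a\in G$, let $C_a\subseteq\prod_i\mathrm{End}(E_i)$ be the euclidean closure of the set of tuples

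$$(c_1\,u|_{E_1},\dots,c_s\,u|_{E_s}),\qquad u\in\Gamma\cap H,\quad\varphi(u)=a,\quad c_i>0.$$

We have $C_aC_b\subseteq C_{ab}$. Among the full tuples in $C_1$ choose one, say $T$, for which $\sum_i\operatorname{rank}T_i$ is minimal. Let $U_i$ be the image of $T_i$.

By $(**)$ there is a $\xi\in\Omega$ such that all $\eta_i=T_i\xi_i$ are non-zero. Since $T\in C_1$ and $\Omega$ is closed, the point $\eta=(\eta_i)$ belongs to $\Omega$. Note that $\eta_i\in U_i$.

For $h\in H$ put

$$B_i(h)=(T_i\,h)|_{U_i}\in\mathrm{End}(U_i).$$

Let $Z$ be the set of all $z\in N^\circ$ such that every $B_i(z)$ is non-zero. Applying $(**)$ to $\eta$ shows that $Z$ is not empty. By $(*)$, a polynomial vanishing on $Z$ then vanishes on $H$.

For $z\in Z$ the tuple $TzT$ is full and lies in $C_1$. The choice of $T$ forces its components to have the same ranks as those of $T$. Hence every $B_i(z)$ is invertible.

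**(d)** We show that, for a suitable scalar product on $U_i$, each $B_i(h)$ with $h\in H$ is a scalar multiple of an orthogonal map.

Let $\Delta\subseteq\prod_i\mathrm{GL}(U_i)$ be the semigroup generated by the tuples $(B_i(z))_i$ with $z\in Z$. For $D\in\Delta$ the tuple $DT$ has the form $Tz_1Tz_2\cdots Tz_\ell T$, so it lies in $C_1$.

We claim that the numbers $\|D_i\|\,\|D_i^{-1}\|$ are bounded on $\Delta$. If they were not, a sequence of tuples $(D_i/\|D_i\|)_i$ would converge to a tuple $D'$ of non-zero maps, at least one of them singular. Then $D'T$ would be a full element of $C_1$ of smaller total rank than $T$. This proves the claim.

It follows that, for fixed $i$, the maps $|\det D_i|^{-1/\dim U_i}D_i$ form a relatively compact subsemigroup of $\mathrm{GL}(U_i)$. Its closure is a compact group, and so it preserves a scalar product on $U_i$. Taking adjoints for this scalar product, $B_i(z)^*B_i(z)$ is a scalar for all $z\in Z$. This is a polynomial condition on $z$. By step (c) it holds on all of $H$, as asserted.

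**(e)** By $(*)$ there is an $h\in\gamma N^\circ$ for which all $B_i(h)$ are non-zero. Set $P=Th$, so that $P\in C_g$. By step (d), $P_i$ acts on $U_i$ as a positive multiple of an orthogonal map.

The positive powers of an element of a compact group come arbitrarily close to the identity. Apply this to the product of the orthogonal groups of the $U_i$. It shows that the points $P^m\eta$, $m\geq1$, come arbitrarily close to $\eta$ in $X$.

The $\eta_i$ are non-zero polynomial functions on $H$. By $(*)$, choose $x\in N^\circ$ with $\eta_i(x)\neq0$ for all $i$. Then there is an $m\geq1$ such that

$$(P_i^m\eta_i)(x)\cdot\eta_i(x)>0\qquad\text{for all }i.$$

**(f)** It remains to replace the limits by elements of $\Gamma$. Since $P^m\in C_{g^m}$, there is a $u\in\Gamma\cap H$ with $\varphi(u)=g^m$ and

$$\eta_i(xu)\cdot\eta_i(x)>0\qquad\text{for all }i.$$

Keep $x$ and $u$ fixed. The point $\eta$ lies in the closure of $N^\circ\cdot(F_1,\dots,F_s)$, so there is a $y\in N^\circ$ with

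$$F_i(xuy)\cdot F_i(xy)>0\qquad\text{for all }i.$$

Now $xy\in N\subseteq S'$, and every $F_i$ has the same sign at $xuy$ as at $xy$. Therefore $xuy\in S'$. By Lemma 6.1 we conclude that $g^m=\varphi(xuy)=1$. ∎

## 9. Linear representations of wreath products

Let $p$ be a prime or $0$, and let $d\geq1$. Consider the domain

$$R=(\mathbb Z/p\mathbb Z)[t_1^{\pm1},\dots,t_d^{\pm1}]$$

and the group $G_{p,d}=R\rtimes\mathbb Z^d$. The generators of $\mathbb Z^d$ are also denoted by $t_i$, and they act on $R$ by multiplication. Thus $G_{p,d}$ is the wreath product $(\mathbb Z/p\mathbb Z)\wr\mathbb Z^d$. It is finitely generated, and it is torsion-free for $p=0$.

**Lemma 9.1.** *The group $G_{p,d}$ is linear over a field $L$ if and only if $L$ has characteristic $p$ and $d(L)\geq d$.*

*Proof.* Suppose that $L$ has characteristic $p$ and contains algebraically independent elements $\tau=(\tau_1,\dots,\tau_d)$. Then an embedding is given by

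$$(q,\alpha)\mapsto\begin{pmatrix}\tau^\alpha&q(\tau)\\0&1\end{pmatrix}.$$

Conversely, let $\rho$ be a faithful representation on $V=L^n$. We may assume that $L$ is algebraically closed.

The commuting matrices $\rho(q)$, $q\in R$, can be put in triangular form. Conjugation by $t_1$ permutes the finitely many characters of $R$ appearing on the diagonal, so some power $t_1^m$ with $m\geq1$ fixes them all. These characters are then trivial on the non-zero ideal $I=(t_1^m-1)R$. Hence $\rho(I)$ consists of unipotent triangular matrices.

A unipotent matrix different from $1$ has infinite order in characteristic $0$. In characteristic $\ell>0$ its order is a power of $\ell$. Comparing with the orders of the elements of $I$, we see that $L$ has characteristic $p$.

Put $V_0=V$, and let $V_{i+1}$ be the span of the spaces $(\rho(q)-1)V_i$ with $q\in I$. This is a decreasing filtration which is stable under $G_{p,d}$, and $V_n=0$. For $j\geq1$ set

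$$M_j=\{Y\in\mathrm{End}(V):YV_i\subseteq V_{i+j}\text{ for all }i\},\qquad I_j=\{q\in I:\rho(q)-1\in M_j\}.$$

The $I_j$ are subgroups stable under the $t_i^{\pm1}$, hence ideals of $R$. We have $I_1=I$, and $I_n=0$ because $\rho$ is faithful.

Conjugation by the $\rho(t_i)$ makes the finite-dimensional $L$-vector space $M_j/M_{j+1}$ into an $R$-module. Since $M_jM_j\subseteq M_{j+1}$, the map $q\mapsto\rho(q)-1$ induces an injective $R$-linear map

$$I_j/I_{j+1}\to M_j/M_{j+1}.$$

Suppose that $d(L)<d$. The $t_i$ act on $M_j/M_{j+1}$ by commuting $L$-linear maps. Each of their finitely many joint eigenvalues is a point of $L^d$ with algebraically dependent coordinates. So some non-zero element of $R$ vanishes at all these points, and a power $q_j$ of it annihilates $M_j/M_{j+1}$. Then $q_1\cdots q_{n-1}I=0$. This is impossible, because $R$ is a domain. ∎

One more group is needed for fields of characteristic $0$ with $d(K)=0$. Let $B\subseteq\mathrm{GL}_2(\mathbb Q)$ be generated by

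$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}2&0\\0&1\end{pmatrix}.$$

**Lemma 9.2.** *The group $B$ is not linear over any field of positive characteristic.*

*Proof.* We have $tat^{-1}=a^2$. In any representation, the finite set of eigenvalues of $a$ is therefore stable under squaring, so it consists of roots of unity. Hence a power of $a$ is unipotent. In positive characteristic the image of $a$ then has finite order, whereas $a$ has infinite order. ∎

## 10. Proofs of Theorems 5.1 and 5.2

We begin with Theorem 5.1. Clearly (a) implies (b).

Assume (b). By Theorem 4.1, every finitely generated group which is linear over $K$ is linear over $L$. Let $p$ be the characteristic of $K$, and suppose that $K$ is not algebraic over a finite field.

If $p=0$, then $B$ is linear over $K$, so $L$ has characteristic $0$ by Lemma 9.2. If $p>0$, then $d(K)\geq1$, and Lemma 9.1 applied to $G_{p,1}$ shows that $L$ has characteristic $p$. In both cases, Lemma 9.1 gives $d(L)\geq d$ for every integer $d$ with $1\le d\le d(K)$. This proves (c).

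Assume (c), and let $f$ be a rational series over $K$. It is defined over a finitely generated subfield $K_0$. If $K_0$ is finite, Lemma 2.1(d) applies. Otherwise $K_0$ is a finite extension of a purely transcendental extension of the prime field, and the latter extension embeds into $L$. So $K_0$ embeds into a finite extension of $L$. An embedding of fields does not change the support, and Lemma 2.1(c) yields (a). This proves Theorem 5.1.

For Theorem 5.2, put $d=d(L)+1$ and $G=G_{0,d}$. By Lemma 9.1, $G$ is linear over $K$ but not over $L$. Its co-word problem is a $K$-support by Theorem 4.1. If it were $L$-semialgebraic, so would be the word problem. As $G$ is torsion-free, this contradicts Theorem 4.2. ∎

## 11. Example

Take $A=\{a,\bar a,t,\bar t\}$. Imagine an integer counter at each point of $\mathbb Z$, all set to zero, and a pointer at the origin. The letters $t$ and $\bar t$ move the pointer by $+1$ and $-1$. The letters $a$ and $\bar a$ change the counter under the pointer by $+1$ and $-1$. Let $\Lambda$ be the set of words which do not restore the initial configuration. It is the co-word problem of $\mathbb Z\wr\mathbb Z$.

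For a real number $\tau\neq0$ put

$$\mu(a)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\mu(t)=\begin{pmatrix}\tau&0\\0&1\end{pmatrix},$$

and send $\bar a,\bar t$ to the inverse matrices. Suppose that $w$ leaves the pointer at $k$ and the value $c_j$ in the $j$-th counter. Then the first row of $\mu(w)$ is $(\tau^k,\sum_jc_j\tau^j)$. By Lemma 2.1(a), the series

$$f_\tau(w)=(\tau^k-1)^2+\Big(\sum_jc_j\tau^j\Big)^2$$

is rational. For transcendental $\tau$ its support is $\Lambda$.

For algebraic $\tau$ some words of $\Lambda$ are lost. For instance, $f_2(t\,a\,\bar t\,\bar a\,\bar a)=0$. Theorem 5.2 shows that no other choice of matrices with real algebraic entries can repair this, whatever their size and whatever finite combination of polynomial equations and inequalities is used for acceptance. In particular, $\Lambda$ belongs to $\mathcal S(\mathbb R)$ and not to $\mathcal S(\mathbb Q)$.
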